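# Proper and Holonomic Multivariate Terms

Claude

*Autonomous unpublished manuscript*

## Abstract

Wilf and Zeilberger conjectured in [WZ92] that a hypergeometric term is holonomic exactly when it is proper. Roughly, a proper term is a polynomial times powers and a quotient of Gamma functions of integer-linear forms. Payne [Pay97] proved for ordinary discrete variables that a holonomic term is proper on polyhedral regions covering the lattice apart from finitely many hyperplanes.

We prove the piecewise form of the conjecture, in both directions, for any mixture of ordinary and $q$-variables, discrete or continuous. We also obtain a form with no exceptional set: a function is piecewise proper if and only if it is holonomic and piecewise hypergeometric. Moreover, every hypergeometric term, with no further hypothesis, becomes piecewise proper when multiplied by a suitable nonzero polynomial.

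These results are the rank one case of a theorem about all functions. A function is holonomic if and only if, on every flat of the lattice, it satisfies a first-order matrix system whose denominators are integer-linear in the difference variables.

## Chapter 1. Introduction

### 1.1 Earlier work

Taken literally the conjecture is false, as $|z_1-z_2|$ shows, and it has been repaired in two ways.

The *piecewise* version concerns the values of the term. Payne [Pay97] proved it for ordinary discrete variables. He deduced it from the Ore–Sato theorem [Ore30, Sat90] and a piecewise product formula for the terms he calls honest.

The *conjugate* version asserts only that a holonomic term has the same term ratios as a proper one. It was proved for ordinary discrete variables by Abramov and Petkovšek [AP02], and in two variables also by Hou [Hou04]. Chen and Koutschan [CK19] added differential variables. They treat only the conjugate version, have no $q$-variables, and leave open a version in which powers are true functions and not formal symbols.

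That proper terms are holonomic goes back to [Zei90, WZ92]; see [GL16] for the $q$-case. The Ore–Sato theorem for mixed operators is in [CFFL11], and bivariate $q$-terms are studied in [CHM05]. In higher rank, Chen, Kauers and Koutschan [CKK14] defined proper $\partial$-finite ideals in two variables and conjectured that they are the holonomic ones.

Our algebraic results have antecedents in the theory of $D$-modules. Loeser and Sabbah [LS91] showed that a finite-dimensional system of ordinary difference equations contains a holonomic module of full rank. Sabbah developed the theory of $q$-difference modules in [Sab93], and integer slopes appear in his functional equations of Bernstein type [Sab87]. Theorem C(b) below extends the theorem of Loeser and Sabbah to mixed operators and to functions, whose modules have torsion. Theorem C(a) is in the spirit of Lipshitz's description of $D$-finite series by their sections [Lip89]. We take from [Pay97] the use of lattice paths and polyhedral regions.

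### 1.2 Definitions

Let $K$ be an algebraically closed field of characteristic zero. We have differential variables $t_1,\dots,t_l$ and difference variables $z_1,\dots,z_k$, and we put $d=l+k$.

The indices $1,\dots,k$ are divided into *blocks* $I_0,I_1,\dots$. The block $I_0$ is ordinary. Each block $I_b$ with $b\ge1$ has a base $q_b\in K^\times$ that is not a root of unity. For $b\ne c$ we assume $q_b^m=q_c^n$ only when $m=n=0$; see Remark 4.4.

Put $x_i=z_i$ for $i\in I_0$ and $x_i=q_b^{z_i}$ for $i\in I_b$. Regard these as indeterminates, and let
$$R=K[t,x][x_i^{-1}:i\notin I_0],\qquad F=\operatorname{Frac}R .$$
Write $\partial_j=\partial/\partial t_j$. The shift $S_i\colon z\mapsto z+\mathbf e_i$ sends $x_i$ to $x_i+1$ or to $q_bx_i$, and $S^u=\prod S_i^{u_i}$. Let $\mathcal A$ be the algebra generated by $R$ and the commuting operators $\partial_j,S_i^{\pm1}$, with the rules $\partial_ja=a\partial_j+\partial_j(a)$ and $S_ia=S_i(a)S_i$ for $a\in R$.

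**Definition 1.1.** Fix $J\subseteq\{1,\dots,k\}$. The $z_i$ with $i\in J$ are *discrete*, and all other variables are *continuous*. Let $U$ be a field containing $K(t,x_i:i\notin J)$, to which the $\partial_j$ and the $S_i$ with $i\notin J$ extend as commuting derivations and automorphisms. A *function* is a map $\mathbb Z^J\to U$.

Functions form an $\mathcal A$-module: the discrete $x_i$ are evaluated at the point, their shifts translate the argument, and everything else acts on the values. Payne's setting is $l=0$, $J=I_0=\{1,\dots,k\}$ and $U=K$. For $K=\mathbb C$ we may take for $U$ a field of meromorphic functions of the continuous variables, which includes the $q$-dilations of [WZ92].

**Definition 1.2.** Let $\mathcal A_n$ be spanned by the words of length at most $n$ in $t_j,\partial_j,x_i,S_i^{\pm1}$ and $x_i^{-1}$ ($i\notin I_0$). An element $f$ of an $\mathcal A$-module is *holonomic* if $\dim_K\mathcal A_nf=O(n^d)$. Its *rank* is $\dim_F(F\otimes_R\mathcal Af)$. A function $f$ is a *hypergeometric term* if
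$$A_if=B_iS_if,\qquad A_j'f=B_j'\partial_jf$$
for all $i,j$, with coefficients in $R$ and $A_i,B_i,B_j'\neq0$.

Equivalently, a hypergeometric term is a function of rank at most one. This includes the zero divisors, which have rank zero: if $pf=0$ with $p\ne0$, take $A_i=B_i=pS_i(p)$, $A_j'=0$ and $B_j'=p^2$.

**Definition 1.3.** A nonzero $v\in\mathbb Z^k$ is *pure* if it is supported in one block $I_b$. We then put $x_v=v\cdot z$ if $b=0$, and $x_v=q_b^{v\cdot z}$ otherwise. The elements $x_v-c$ with $c\in K$ are called *linear*. Let $\Sigma$ be the multiplicative set generated by the linear elements, the units of $R$, and the nonzero elements of $K[t]$. Put $R'=\Sigma^{-1}R$.

The set $\Sigma$ is stable under shifts, so $\Sigma^{-1}M$ is an $\mathcal A$-module whenever $M$ is. Up to units, a prime factor of an element of $\Sigma$ either lies in $K[t]$ or is $x_v-c$ with $v$ primitive.

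**Definition 1.4.** In this definition $v$ ranges over pure vectors supported in $J$, and $m$ over integers.

- A *wall* is a nonempty set $\{z\in\mathbb Z^J:v\cdot z=m\}$.
- A *flat* is a nonempty intersection of walls, or $\mathbb Z^J$ itself.
- A *region* is a subset of $\mathbb Z^J$ defined by finitely many inequalities $v\cdot z\ge m$.
- A *polyhedral set* is a finite union of regions.

Polyhedral sets are closed under complements and intersections, and each is a finite disjoint union of regions. The zero set $Z(\sigma)\subseteq\mathbb Z^J$ of $\sigma\in\Sigma$ is a finite union of walls. Every wall is the zero set of a linear element.

Unimodular affine changes of the discrete variables within blocks preserve all our notions. After such a change, a given flat $X$ is obtained by setting some discrete variables equal to zero. Thus the restriction $f|_X$ is a function in the sense of Definition 1.1, with fewer variables. An element of $\Sigma$ restricts either to zero or to an element of the corresponding set $\Sigma_X$.

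**Definition 1.5.** A *factorial expression* is a formal product
$$E=H(t)\prod_{i=1}^kh_i^{z_i}\prod_{b\ge1}q_b^{Q_b(z)}\prod_\nu G_\nu^{\epsilon_\nu},\qquad \epsilon_\nu=\pm1,$$
with the following ingredients.

- $H=\exp(g_0)\prod g_m^{\gamma_m}$, where $g_0\in K(t)$, $g_m\in K(t)^\times$ and $\gamma_m\in K$.
- $h_i\in K(t)^\times$ for $i\in I_0$, and $h_i\in K^\times$ otherwise.
- $Q_b$ is an integer combination of the $\binom{z_i}2$ and $z_iz_j$ with $i,j\in I_b$.
- $G_\nu$ is $\Gamma(v_\nu\cdot z+c_\nu)$ with $v_\nu$ pure in $I_0$, or $1/(c_\nu q_b^{v_\nu\cdot z};q_b)_\infty$ with $v_\nu$ pure in $I_b$. Here $c_\nu\in K$.

In the two cases put $\ell_\nu(m)=v_\nu\cdot z+c_\nu+m$ and $\ell_\nu(m)=1-c_\nu q_b^{v_\nu\cdot z+m}$ respectively. The *term ratios* of $E$ are
$$r_u=\prod_ih_i^{u_i}\prod_bq_b^{Q_b(z+u)-Q_b(z)}\prod_\nu\Bigl(\prod_{m=0}^{v_\nu\cdot u-1}\ell_\nu(m)\Bigr)^{\epsilon_\nu},\qquad 
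a_j=\frac{\partial_jH}{H}+\sum_{i\in I_0}z_i\frac{\partial_jh_i}{h_i}.\tag{1}$$
For $N<0$, the symbol $\prod_{m=0}^{N-1}$ means $1/\prod_{m=N}^{-1}$.

A map $T\colon P\to U$ on a region $P$ is a *determination* of $E$ if $\partial_jT=a_jT$ and the following holds. Whenever $u\in\mathbb Z^k$ and $z,\,z+u_J\in P$, no factor $\ell_\nu(m)$ of $r_u$ vanishes at $z$, and
$$(S^uT)(z)=r_u(z)T(z).$$
Here $u_J$ is the discrete part of $u$. A function $f$ is *proper on $P$* if $f=CT$ on $P$, with $C\in R$ and $T$ a determination of a factorial expression.

When all $z_i$ are discrete, this is the familiar formula. Fix $z^0\in P$. Then for every $z\in P$,
$$f(z)=C\,H_P\prod_ih_i^{z_i}\prod_bq_b^{Q_b(z)}\prod(\alpha)_{v\cdot(z-z^0)}^{\pm1}\prod(\beta;q_b)_{w\cdot(z-z^0)}^{\pm1}.\tag{2}$$
The Pochhammer symbols are finite and nonzero, and $H_P\in U$ has the logarithmic derivatives of $H$ or is zero. For sequences $H_P$ is a constant. For meromorphic functions it is a constant times a branch of $H$. When some $z_i$ are continuous, a determination is unique up to a factor independent of $t$ and periodic in those variables.

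**Definition 1.6.** A function $f$ is *piecewise proper* if $\mathbb Z^J$ is a finite union of regions $P$, each lying in a flat $X$ such that $f|_X$ is proper on $P$. It is *piecewise hypergeometric* if every flat $X$ is a finite union of regions $P$ such that $(f1_P)|_X$ is a hypergeometric term.

Properness passes to subregions, so the first union may be taken disjoint. Note that it covers every lattice point.

**Definition 1.7.** An element $f$ of an $\mathcal A$-module *satisfies a proper system* if there are elements $f_1=f,f_2,\dots,f_\rho$ of the module and $\sigma\in\Sigma$ such that
$$\sigma\,\theta f_a\in Rf_1+\dots+Rf_\rho\qquad\text{for all }a\text{ and all }\theta\in\{S_i^{\pm1},\partial_j\}.\tag{3}$$

Since $R'$ is noetherian, this holds if and only if $\Sigma^{-1}\mathcal Af$ is finitely generated over $R'$.

### 1.3 Results

**Theorem A.**

(a) *A hypergeometric term $f$ is holonomic if and only if there are finitely many walls such that $f$ is holonomic on each of them, and their complement is a finite union of regions on each of which $f$ is proper.*

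(b) *A function is piecewise proper if and only if it is holonomic and piecewise hypergeometric.*

In particular, a term that is hypergeometric on every flat is holonomic exactly when it is piecewise proper. Some condition on the walls is unavoidable, because every function supported on a wall is a hypergeometric term.

**Theorem B.** *For every hypergeometric term $f$ there is a nonzero $D\in R$ such that $Df$ is piecewise proper.*

No honesty is assumed. The polynomial $D$ may have factors that do not show in the term ratios. This too is unavoidable, since a term stays hypergeometric when it is altered arbitrarily on the zero set of a nonzero polynomial.

**Theorem C.** *Let $f$ be any function.*

(a) *It is holonomic if and only if its restriction to every flat satisfies a proper system.*

(b) *It has finite rank if and only if $Df$ is holonomic for some nonzero $D\in R$.*

Corollary 3.8 deduces the conjecture of [CKK14] for invertible ordinary shifts.

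## Chapter 2. Stable Lattices and Term Ratios

We identify the primes of $R'$ with the primes of $R$ that do not meet $\Sigma$.

### 2.1 Lattice paths and stabilizers

A *lattice path* has steps $\pm\mathbf e_i$.

**Lemma 2.1.** *For every polygonal path in $\mathbb R^k$ joining two lattice points, there is a lattice path with the same ends whose vertices are within distance $1$ of it in the maximum norm.*

*Proof.* Follow the path, rounding each coordinate down. When several rounded coordinates change at once, change them one at a time. ∎

**Lemma 2.2.** *Let $\mathfrak p$ be a nonzero prime of $R$ not meeting $\Sigma$. Let $s$ be the rank of $\Lambda=\{u:S^u\mathfrak p=\mathfrak p\}$, and let $e=\dim R/\mathfrak p-l$. Then $s\le e\le k-1$. If $s=e$, then $\partial_j\mathfrak p\not\subseteq\mathfrak p$ for some $j$.*

*Proof.* The $x_i$ are coordinates on the group $\mathbb G_a^{|I_0|}\times\mathbb G_m^{k-|I_0|}$, and $S^u$ is a translation of this group. Let $Z$ be the zero set of $\mathfrak p$ over an algebraic closure of $K(t)$. It has pure dimension $e$, with $0\le e\le k-1$. It is invariant under the Zariski closure $G$ of the translations coming from $\Lambda$, so $\dim G\le e$.

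Let $\Lambda_a$ and $\Lambda_m$ be the projections of $\Lambda$ to the ordinary and to the other coordinates. By the Jordan decomposition, $G=G_a\times G_m$, the factors being the closures of the images of $\Lambda_a$ and $\Lambda_m$. We have
$$\dim G_a=\operatorname{rank}\Lambda_a,\qquad \dim G_m=k-|I_0|-\operatorname{rank}Y,$$
where $Y$ is the group of exponent vectors $v$ with $\prod x_i^{v_i}=1$ on $G_m$.

The $q_b$ are nonzero and pairwise nonproportional in $K^\times\otimes\mathbb Q$. Hence there are homomorphisms $\lambda,\mu\colon K^\times\to\mathbb Q$, nonzero on every $q_b$, such that the ratios $\mu(q_b)/\lambda(q_b)$ are distinct. Let $\Delta_\lambda$ be the diagonal matrix with entry $\lambda(q_b)$ on $I_b$, and define $\Delta_\mu$ likewise. For $u\in\Lambda_m$ and $v\in Y$ we have $\prod_b\prod_{i\in I_b}q_b^{u_iv_i}=1$. Applying $\lambda$ and $\mu$ shows that $\Delta_\lambda Y$ and $\Delta_\mu Y$ are orthogonal to $\Lambda_m$. Therefore $\dim G_m\ge\operatorname{rank}\Lambda_m$, and $s\le\dim G\le e$.

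Suppose $s=e$. Then equality holds throughout, so $\Delta_\lambda Y_{\mathbb Q}=\Lambda_m^\perp=\Delta_\mu Y_{\mathbb Q}$. Thus $Y_{\mathbb Q}$ is stable under $\Delta_\lambda^{-1}\Delta_\mu$ and is spanned by pure vectors. Since $\dim G<k$, either $G_a$ is a proper subgroup or $Y\ne0$. In both cases some $x_v$, with $v$ pure, is constant on $G$.

Each component of $Z$ is a coset of the identity component of $G$. So $x_v$ takes finitely many values on $Z$, and its image modulo $\mathfrak p$ is algebraic over $K(t)$. If all $\partial_j$ preserved $\mathfrak p$, differentiating the monic minimal polynomial of this image would show that its coefficients lie in $K$. Then $\mathfrak p$ would contain some $x_v-c$, a contradiction. ∎

**Corollary 2.3.** *The only ideals of $R'$ stable under all $S^u$ are $0$ and $R'$.*

*Proof.* A minimal prime over any other stable ideal would be nonzero and have a finite orbit, so that $s=k$. ∎

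We shall use the following identity twice. Let $\partial=\partial_j$, and let $y$ be an element of a module with $\mathfrak py=0$. Put $N_n=\sum_{i\le n}R\,\partial^iy$. The Leibniz rule gives $\mathfrak pN_n\subseteq N_{n-1}$, and $p\,\partial^ny\equiv-n\,\partial(p)\,\partial^{n-1}y$ modulo $N_{n-2}$ for $p\in\mathfrak p$. By induction,
$$\mathfrak p^{n+1}\partial^ny=0,\qquad p^n\partial^ny=(-1)^nn!\,\partial(p)^ny\quad(p\in\mathfrak p).\tag{4}$$

### 2.2 Stable lattices

The next theorem plays the part of the Ore–Sato theorem in arbitrary rank. It allows modules with torsion.

**Theorem 2.4.** *Let $f$ have finite rank, and put $M=\Sigma^{-1}\mathcal Af$. Then $M$ has an $\mathcal A$-stable $R'$-submodule $L$, finitely generated over $R'$, such that $M/L$ is a torsion module.*

*Proof.* Call a finitely generated $R'$-submodule $N$ a *lattice* if $M/N$ is torsion. Lattices exist because the rank is finite. The *defect* of $N$ is the set of primes $\mathfrak q$ at which $(S_iN)_{\mathfrak q}\ne N_{\mathfrak q}$ for some $i$, or $\partial_jN_{\mathfrak q}\not\subseteq N_{\mathfrak q}$ for some $j$. It is the support of the finitely generated torsion module
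$$\bigoplus_i\frac{N+S_iN}{N\cap S_iN}\ \oplus\ \bigoplus_j\frac{N+\partial_jN}{N}.$$
We need a lattice with empty defect.

Suppose there is none. Choose $N$ so that the least height $h$ of a prime in the defect is as large as possible. Subject to this, make the number of primes of height $h$ in the defect as small as possible. This number is finite, because these primes are minimal in a closed set. Let $\mathfrak p$ be one of them, with $\Lambda$ and $s$ as in Lemma 2.2.

Put $N^w=(S^wN)_{\mathfrak p}\subseteq M_{\mathfrak p}$. Call $w\in\mathbb Z^k$ *bad* if $S^{-w}\mathfrak p$ lies in the defect. The bad points form finitely many cosets of $\Lambda$. If $w$ is not bad, then $N^{w+\mathbf e_i}=N^w$ for all $i$, and $N^w$ is stable under all $\partial_j$.

No translate of a prime strictly inside $\mathfrak p$ is in the defect, so all the $S^wN$ agree at such primes. Hence
$$Q_{w,w'}=(N^w+N^{w'})/(N^w\cap N^{w'})$$
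has finite length over $R_{\mathfrak p}$ for all $w,w'$.

*Step 1. Outside finitely many cosets of $\Lambda$, the module $N^w$ has a constant value $N^\infty$.*

Suppose first that $s\le k-2$. The bad points are within bounded distance of the subspace $\mathbb R\Lambda$, which has codimension at least two. The points at distance greater than $\rho$ from $\mathbb R\Lambda$ form a connected open set. For large $\rho$, Lemma 2.1 joins any two lattice points of this set by a lattice path with no bad vertex. Along such a path $N^w$ is constant. The lattice points outside the set form finitely many cosets of $\Lambda$.

Otherwise $s=e=k-1$ by Lemma 2.2, and $\partial_j(p)\notin\mathfrak p$ for some $j$ and some $p\in\mathfrak p$. If $w$ and $w'$ are not bad, then $\partial_j$ acts on $Q_{w,w'}$. If this module were nonzero, it would contain an element $y$ with annihilator $\mathfrak pR_{\mathfrak p}$. By (4), $p^n\partial_j^ny\ne0$ for all $n$. This is impossible in a module of finite length, so $N^w=N^{w'}$.

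*Step 2. We remove $\mathfrak p$ from the defect.*

Since $\mathbb Z^k/\Lambda$ is infinite, $N^\infty$ is stable under the $\partial_j$. Also $S^uN^\infty=N^\infty$ for $u\in\Lambda$, because $S^uN^w=N^{w+u}$. So for $\mathfrak q=S^{-w}\mathfrak p$ the module
$$E_{\mathfrak q}=S^{-w}N^\infty\subseteq M_{\mathfrak q}$$
is well defined. These modules are permuted by the shifts and are stable under the $\partial_j$. By Step 1, $E_{\mathfrak q}=N_{\mathfrak q}$ for all but finitely many $\mathfrak q$ in the orbit.

Let $\mathfrak q$ be an exception. By finite length there is an $n$ with $\mathfrak q^nN_{\mathfrak q}\subseteq E_{\mathfrak q}$ and $\mathfrak q^nE_{\mathfrak q}\subseteq N_{\mathfrak q}$. Choose finitely many $y_a\in M$ whose images generate $E_{\mathfrak q}$. After multiplying them by elements outside $\mathfrak q$, we may assume $\mathfrak q^ny_a\subseteq N$. The lattice
$$\mathfrak q^nN+\sum_aR'y_a$$
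has localization $E_{\mathfrak q}$ at $\mathfrak q$, and agrees with $N$ at every prime not containing $\mathfrak q$.

Make this change for each exception in turn. The new lattice has no defect on the orbit of $\mathfrak p$. At the other primes of height at most $h$ its defect is that of $N$, since neither they nor their translates contain a prime of the orbit. This contradicts the choice of $N$. ∎

### 2.3 Term ratios

The next proposition is the case of the mixed Ore–Sato theorem [CFFL11] that we need. We include a proof. It uses the multivariate form of Christopher's theorem [CK19, §3]: if $\bar a_1,\dots,\bar a_l\in K(t)$ satisfy $\partial_i\bar a_j=\partial_j\bar a_i$, then
$$\bar a_j=\partial_jg_0+\sum_m\gamma_m\,\partial_jg_m/g_m$$
for some $g_m\in K(t)$ and $\gamma_m\in K$.

**Proposition 2.5.** *Let units $r_u\in R'$ ($u\in\mathbb Z^k$) and elements $a_j\in F$ satisfy*
$$r_{u+w}=r_u\,S^u(r_w),\qquad S^ua_j-a_j=\partial_jr_u/r_u,\qquad\partial_ia_j=\partial_ja_i .$$
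*Then they are the term ratios of a factorial expression.*

*Proof.* Only finitely many orbits of linear primes occur in the $r_u$. Write one of them as $\{\ell(m):m\in\mathbb Z\}$, in the notation of Definition 1.5, with $v$ primitive. Put
$$\phi_u=\sum_m\operatorname{ord}_{\ell(m)}(r_u)X^m\in\mathbb Z[X^{\pm1}].$$
Then $\phi_{u+w}=\phi_u+X^{v\cdot u}\phi_w$. Take $w$ with $v\cdot w=1$ and use the symmetry of the left side to get
$$\phi_u=\phi_w\,\frac{X^{v\cdot u}-1}{X-1}.$$
This is the contribution to (1) of a product of factors $G_\nu^{\pm1}$, one for each signed monomial of $\phi_w$. Divide out these contributions for every orbit.

Now $r_{\mathbf e_i}=h_i(t)\prod_{j\notin I_0}x_j^{m_{ij}}$. Consider the relation
$$S_j(r_{\mathbf e_i})/r_{\mathbf e_i}=S_i(r_{\mathbf e_j})/r_{\mathbf e_j}.$$
By our hypothesis on the bases, it gives $m_{ij}=0$ unless $i$ and $j$ lie in the same block $I_b$, and in that case $m_{ij}=m_{ji}$. These monomials are the ratios of $\prod q_b^{Q_b}$, where
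$$Q_b=\sum_{i\in I_b}m_{ii}\tbinom{z_i}2+\sum_{i<j\text{ in }I_b}m_{ij}z_iz_j .$$
Divide them out as well.

We are left with $S_ia_j-a_j=\partial_jh_i/h_i$. If $i\notin I_0$, the Laurent expansion of the left side in $x_i$ has zero constant term, so $h_i\in K$. Hence $\bar a_j=a_j-\sum_{i\in I_0}z_i\,\partial_jh_i/h_i$ is invariant under all shifts and lies in $K(t)$. Christopher's theorem now gives $H$. ∎

## Chapter 3. Holonomic Functions

### 3.1 Holonomic elements of modules

**Lemma 3.1.** *The holonomic elements of an $\mathcal A$-module form a submodule. If a submodule $N\subseteq\mathcal Af$ consists of holonomic elements, and the image of $f$ in $\mathcal Af/N$ is holonomic, then $f$ is holonomic.*

*Proof.* The first statement is immediate. The graded ring of the filtration $(\mathcal A_n)$ is generated by finitely many elements that commute up to nonzero scalars, so it is left noetherian. Thus the graded module of the filtration $(N\cap\mathcal A_nf)$ is finitely generated. It follows that there are finitely many $g_a\in N$ with $N\cap\mathcal A_nf\subseteq\sum_a\mathcal A_ng_a$ for all $n$. Now add dimensions. ∎

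**Lemma 3.2.** *If the annihilator in $R$ of a holonomic element $y$ is a nonzero prime $\mathfrak p$, then $\mathfrak p$ meets $\Sigma$.*

*Proof.* Suppose not, and use the notation of Lemma 2.2. If $s<e$, put $\delta=0$. If $s=e$, put $\delta=1$ and choose $\partial=\partial_j$ and $p\in\mathfrak p$ with $\partial(p)\notin\mathfrak p$. Choose $u_1,\dots,u_{k-s}\in\mathbb Z^k$ independent modulo $\Lambda$. Choose also $l+e$ of the variables $t,x$ that are algebraically independent modulo $\mathfrak p$. Consider the elements
$$S^{n_1u_1+\dots+n_{k-s}u_{k-s}}\,\pi\,\partial^iy,\qquad 0\le n_a\le n,\quad0\le i\le\delta n,$$
where $\pi$ is a monomial of degree at most $n$ in the chosen variables.

By (4), a nontrivial $K$-linear combination of the $\pi\,\partial^iy$ is killed by a power of $\mathfrak p$ and has nonzero image in the localization at $\mathfrak p$. The translates of $\mathfrak p$ that occur are distinct and have equal height. Localizing at each of them shows that the displayed elements are linearly independent.

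They lie in $\mathcal A_{cn}y$ for a constant $c$. Their number has order $n^{(k-s)+(l+e)+\delta}\ge n^{d+1}$, a contradiction. ∎

**Proposition 3.3.** *A holonomic element $f$ has finite rank and satisfies a proper system.*

*Proof.* If $\rho$ elements of $\mathcal A_cf$ are independent over $R$, then $\dim\mathcal A_{n+c}f\ge\rho\binom{n+d}d$ for all $n$. So the rank is finite.

Take $L\subseteq M$ as in Theorem 2.4. If $M/L\ne0$, it contains an element whose annihilator in $R'$ is a nonzero prime. After multiplication by an element of $\Sigma$, this element comes from $\mathcal Af$ and so is holonomic. This contradicts Lemma 3.2. Hence $M=L$ is finitely generated. ∎

**Proposition 3.4.** *Let $f$ satisfy a proper system. Then $\Sigma^{-1}\mathcal Af$ is torsion-free, and the image of $f$ in $F\otimes\mathcal Af$ is holonomic.*

*Proof.* The torsion submodule of $\Sigma^{-1}\mathcal Af$ is finitely generated and stable under shifts. Its annihilator is therefore a nonzero stable ideal, which is $R'$ by Corollary 2.3.

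For the second statement, tensor with $F$. Let $N=\sum Rf_a$, and let $\kappa$ be the number of prime factors of $\sigma$, counted with multiplicity. For a prime element $p\in R$, put
$$N^w=R_{(p)}S^wN,\qquad\omega(w)=\operatorname{ord}_p(S^w\sigma)\le\kappa .$$
By (3),
$$N^{w\pm\mathbf e_i}\subseteq p^{-\omega(w)}N^w,\qquad\partial_jN^w\subseteq p^{-\omega(w)}N^w.\tag{5}$$
Let $g=\partial^\alpha S^uf$ with $|\alpha|_1+|u|_1\le n$. We bound the pole of $g$ at $p$ in three cases.

(i) Suppose $p$ divides no $S^w\sigma$ with $|w|_1\le n$. Then $g\in N^0$ by (5).

(ii) Suppose $p\in K[t]$. Each shift or derivation raises the pole order by at most $\kappa+1$, so $g\in p^{-(\kappa+1)n}N^0$.

(iii) Suppose $p=x_v-c$ with $v$ primitive. Then $\omega(w)$ depends only on $v\cdot w$, and its sum over all values of $v\cdot w$ is at most $\kappa$. Choose $i$ with $v_i\ne0$. For large $m$, the points $w=m\mathbf e_i$ and $w'=u+m\mathbf e_i$ are joined by a lattice path on which $\omega=0$. So $N^w=N^{w'}$, and this module is stable under the $\partial_j$.

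On the straight paths from $0$ to $w$ and from $w'$ to $u$, no value of the form $v$ is repeated. Hence (5) gives
$$N^w\subseteq p^{-\kappa}N^0,\qquad N^u\subseteq p^{-\kappa}N^{w}.$$
Since $\partial_jp=0$, the module $p^{-\kappa}N^w$ is stable under the $\partial_j$. Therefore $g\in p^{-2\kappa}N^0$.

The primes not covered by (i) are finitely many of type (ii), and $O(n)$ of type (iii) whose degrees are bounded. Choose a basis of $FN$ in which $N$ has coordinates in $R$. The space $\mathcal A_nf$ lies in the $R$-span of the elements $g$ above. So there is a nonzero polynomial $\sigma_n$ of degree $O(n)$ such that $\sigma_n\mathcal A_nf$ has coordinates in $R$.

Finally, the generators of $\mathcal A$ act on coordinates through fixed rational matrices. Each raises the total degree by at most a constant. Each lowers the order at $x_i=0$, for $i\notin I_0$, by at most a constant. So the coordinates of $\sigma_n\mathcal A_nf$ are Laurent polynomials all of whose exponents are $O(n)$. Hence $\dim\mathcal A_nf=O(n^d)$. ∎

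### 3.2 Walls and flats

**Lemma 3.5.** *Let $W$ be a wall. If a function $f$ is holonomic, so is $f|_W$. If $g$ is holonomic on $W$, so is its extension by zero. The same holds for flats.*

*Proof.* Take $W=\{z_1=0\}$, and let $\mathcal A'$ be the algebra of the other $d-1$ variables. The values of $x_1$ at $z_1=-n,\dots,n$ are distinct. Let $\pi_{-n},\dots,\pi_n\in K[x_1]$ be the Lagrange interpolation polynomials for these values; they have degree $2n$.

For $a\in\mathcal A_n'$ and $|m|\le n$, the function $\pi_mS_1^{-m}af$ lies in $\mathcal A_{4n}f$. On the slab $|z_1|\le n$ it is a copy of $(af)|_W$ placed at $z_1=m$, and zero elsewhere. Hence
$$(2n+1)\dim\mathcal A_n'(f|_W)\le\dim\mathcal A_{4n}f .$$

Conversely, $\mathcal A_n$ maps the extension of $g$ into a sum of $2n+1$ translated copies of $\mathcal A_n'g$. For flats, iterate. ∎

*Proof of Theorem C(a).* If $f$ is holonomic, apply Lemma 3.5 and Proposition 3.3.

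For the converse we use induction on $|J|$. By induction and Lemma 3.5, $f1_W$ is holonomic for every wall $W$. By Lemma 3.1 and Proposition 3.4, it suffices to show that each torsion element $g\in\mathcal Af$ is holonomic.

Write $g=\sum_ub_uS^uf$ with $b_u\in R[\partial]$. For every wall $W$,
$$g1_W=\sum_ub_uS^u(f1_{W+u_J})$$
is holonomic. By Proposition 3.4, an element of $\Sigma$ kills $g$, so $g$ is supported on finitely many walls $W_1,\dots,W_m$. Inclusion and exclusion expresses $g$ as a signed sum of the functions $g1_{W_{i_1}}\cdots1_{W_{i_a}}$ with $a\ge1$. Each of these is holonomic by Lemma 3.5. ∎

**Lemma 3.6.** *Let $P$ be a polyhedral set. If $f$ satisfies a proper system, so does $f1_P$. If $f$ is holonomic, so is $f1_P$.*

*Proof.* The function $1_P$ agrees with each $S_i^{\pm1}1_P$ outside finitely many walls. Multiply $\sigma$ by linear elements vanishing on these walls. Then (3) holds for the functions $f_a1_P$. The second statement follows by applying the first on every flat and using Theorem C(a). ∎

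In particular, $f$ is holonomic if $\mathbb Z^J$ is a finite union of regions $P$ with each $f1_P$ holonomic.

The next proposition shows that only finitely many explicit walls need to be checked.

**Proposition 3.7.** *Let $f$ satisfy (3). For each linear factor $x_v-c$ of $\sigma$ that vanishes on a wall $v\cdot z=m$, delete from $\mathbb Z^J$ the points with $|v\cdot z-m|\le|v|_1$. If $P$ is the set that remains, then $f1_P$ is holonomic.*

*Proof.* By Theorem C(a) and Lemma 3.6, it suffices to show that $f|_X$ satisfies a proper system for each flat $X$ that meets $P$.

Let $u\in\mathbb Z^J$ satisfy $X+u=X$. Choose a lattice path $w_0=0,\dots,w_n=u$ that follows the segment from $0$ to $u$ as in Lemma 2.1. Iterating (3) gives
$$\Bigl(\prod_{i<n}S^{w_i}\sigma\Bigr)S^uf_a\in Rf_1+\dots+Rf_\rho .$$

Suppose some $S^{w_i}(x_v-c)$ vanishes identically on $X$. Then $v\cdot(z+w_i)=m$ on $X$, so $v\cdot u=0$. This gives $|v\cdot w_i|\le|v|_1$, so $X$ was deleted, a contradiction.

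Thus the product restricts to an element of $\Sigma_X$. The same argument applies to $\sigma$ itself, which serves for the continuous variables. Letting $\pm u$ run through a basis of $X-X$ gives a proper system on $X$. ∎

*Proof of Theorem C(b).* If $Df$ is holonomic it has finite rank, and $f$ has the same rank.

Conversely, let $f$ have finite rank. By Theorem 2.4 there is a nonzero $D_1\in R$ with $D_1f\in L$, so $D_1f$ satisfies a proper system. Apply Proposition 3.7 to $D_1f$, and choose $D_2\in\Sigma$ vanishing outside $P$. Then $D_2D_1f=D_2\cdot(D_1f)1_P$ is holonomic. ∎

### 3.3 Proper $\partial$-finite ideals

Take $l=0$ and two ordinary variables $x,y$. Let $V$ be the quotient of the Ore algebra $K(x,y)[S_x,S_y]$ by a $\partial$-finite left ideal, and let $f\in V$ be the class of $1$.

By [CKK14, Proposition 9], the ideal is proper in the sense of that paper exactly when $V$ has a basis with two properties: $f$ has coordinates in $K(x)[y]$, and the matrix of $S_x$ has a product of integer-linear polynomials as denominator.

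**Corollary 3.8.** *Suppose $S_x$ and $S_y$ are invertible on $V$. Then the ideal is proper if and only if $f$ is holonomic.*

*Proof.* The ring $R'$ is a localization of $K(x)[y]$, hence a principal ideal domain. If $f$ is holonomic, then $\Sigma^{-1}\mathcal Af$ is free of finite rank by Proposition 3.3. A basis of it, divided by a suitable element of $\Sigma$, has the two properties.

Conversely, let $N$ be the $R'$-span of a basis with the two properties, so that $f\in N$ and $S_xN\subseteq N$. Take $L$ from Theorem 2.4. The module $(N+L)/L$ has finite length, and $S_x$ maps it injectively into itself. If it were nonzero, a power of $S_x$ would fix one of its associated primes. But an irreducible polynomial that is periodic in $x$ lies in $K[y]$, hence in $\Sigma$. So $f\in L$, and $f$ is holonomic by Proposition 3.4. ∎

## Chapter 4. The Conjecture of Wilf and Zeilberger

### 4.1 Terms and products

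**Proposition 4.1.** *Let $f$ be a hypergeometric term that satisfies a proper system. Then there are a finite set $V$ of pure vectors supported in $J$ and an integer $B$ such that $f$ is proper on each of the regions*
$$P_\epsilon(B)=\{z:\epsilon_v\,v\cdot z>B\text{ for all }v\in V\},\qquad\epsilon\in\{\pm1\}^V .$$
*The same $C$ and $E$ serve for all of them. Their complement is a finite union of walls.*

*Proof.* The module $L=\Sigma^{-1}\mathcal Af$ is finitely generated and has rank at most one. It is torsion-free by Proposition 3.4. If $L=0$, then $f$ vanishes outside finitely many walls, and we take $C=0$ and $E=1$.

Otherwise write $L=\mathfrak a\eta$, where $\eta\in F\otimes L$ and $\mathfrak a$ is an ideal of the factorial ring $R'$ whose elements have no common factor. Define $r_u,a_j\in F$ by $S^u\eta=r_u\eta$ and $\partial_j\eta=a_j\eta$. From $S^uL=L$ we get $r_uS^u(\mathfrak a)=\mathfrak a$. Comparing greatest common divisors shows that $r_u$ is a unit of $R'$. So $\mathfrak a$ is stable under shifts, and $\mathfrak a=R'$ by Corollary 2.3.

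After dividing $\eta$ by an element of $\Sigma$, we have $f=C\eta$ with $C\in R$. Since the operators commute, $r_u$ and $a_j$ satisfy the hypotheses of Proposition 2.5. They are therefore the term ratios of a factorial expression $E$.

Write $\eta=g/\tau$ with $g\in\mathcal Af$ and $\tau\in\Sigma$. An identity in $L$ becomes an identity of functions after multiplication by an element of $\Sigma$. So there is a $\sigma\in\Sigma$ such that, at each $z\notin Z(\sigma)$, the quotient $T=g/\tau$ and its shifts $S_iT$ are defined and
$$f=CT,\qquad\partial_jT=a_jT,\qquad S_iT=r_{\mathbf e_i}T.\tag{6}$$

Let $V$ contain the normal vectors of the walls in $Z(\sigma)$ and all $v_\nu$ supported in $J$. Choose $B_0\ge0$ so that $Z(\sigma)$ and the integer values of $v_\nu\cdot z$ that annihilate $\ell_\nu(0)$ are covered by the conditions $|v\cdot z|\le B_0$, $v\in V$. If $z$ and $z+u_J$ lie in $P_\epsilon(B_0)$, then no factor of $r_u$ vanishes at $z$. Indeed, the relevant integers $v_\nu\cdot z+m$ lie between $v_\nu\cdot z$ and $v_\nu\cdot(z+u)$.

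Take $B\ge B_0+|v|_1$ for all $v\in V$. By convexity and Lemma 2.1, any two points of $P_\epsilon(B)$ are joined by a lattice path in $P_\epsilon(B_0)$. Apply (6) along this path and then for the continuous shifts. Since $r_{u+w}=r_uS^u(r_w)$, we obtain $(S^uT)(z)=r_u(z)T(z)$ whenever $z$ and $z+u_J$ lie in $P_\epsilon(B)$. So $T$ is a determination of $E$ on that region. ∎

**Proposition 4.2.** *If $f$ is proper on a region $P$, then $f1_P$ is holonomic, and its restriction to every flat is a hypergeometric term.*

*Proof.* Both conclusions survive multiplication by $C$. So it suffices to treat a determination $T$, extended by zero outside $P$.

Let $X$ be a flat, and let $u\in\mathbb Z^k$ satisfy $X+u_J=X$. Consider the points $z\in X$ for which exactly one of $z$ and $z+u_J$ lies in $P$. Such a point is within bounded distance of the boundary of an inequality $v\cdot z\ge m$ defining $P$ with $v\cdot u\neq0$. So these points lie on finitely many walls of $X$. Choose $\tau\in\Sigma_X$ vanishing on them.

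Read off from (1) an expression $r_u=\pi/\pi'$ with $\pi\in R$ and $\pi'\in\Sigma$. If $z$ and $z+u_J$ both lie in $P$ for some $z\in X$, then $\pi'(z)\ne0$. In that case $\pi'|_X\in\Sigma_X$, and
$$\tau\pi'\,S^uT=\tau\pi\,T\quad\text{on }X .$$
If there is no such $z$, then $\tau S^uT=0$ on $X$. Also $\partial_jT=a_jT$, and $a_j$ has its denominator in $K[t]$.

Thus $T|_X$ satisfies a proper system with $\rho=1$. In particular it has rank at most one. Theorem C(a) shows that $T$ is holonomic. ∎

### 4.2 Proofs of Theorems A and B

*Proof of Theorem A(a).* If $f$ is holonomic, Propositions 3.3 and 4.1 provide the regions. Lemma 3.5 shows that $f$ is holonomic on the walls.

Conversely, $f1_P$ is holonomic for each of the regions by Proposition 4.2, and $f1_W$ is holonomic for each of the walls by Lemma 3.5. These sets cover $\mathbb Z^J$, so $f$ is holonomic by Lemma 3.6. ∎

*Proof of Theorem A(b).* Let $f$ be piecewise proper, and let $P\subseteq X$ be one of its pieces. By Proposition 4.2 on $X$ and Lemma 3.5, $f1_P$ is holonomic. Hence $f$ is holonomic by Lemma 3.6.

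Now let $X'$ be any flat. If $X'\subseteq X$, then $(f1_P)|_{X'}$ is hypergeometric by Proposition 4.2. If not, it is zero or is supported on a wall of $X'$, so it has rank zero. The regions $P\cap X'$ cover $X'$, so $f$ is piecewise hypergeometric.

For the converse we use induction on $|J|$. Cover $\mathbb Z^J$ by finitely many regions $P$ with $f1_P$ hypergeometric. Each $f1_P$ is holonomic by Lemma 3.6. By Propositions 3.3 and 4.1, $f$ is proper on the regions $P\cap P_\epsilon(B)$, where $V$ and $B$ depend on $P$.

The points not yet covered lie on finitely many walls. On each such wall $f$ is holonomic and piecewise hypergeometric, hence piecewise proper by induction. ∎

*Proof of Theorem B.* By Theorem 2.4 there is a nonzero $D_1\in R$ such that the hypergeometric term $D_1f$ satisfies a proper system. Apply Proposition 4.1 to it. Choose $D_2\in\Sigma$ vanishing on the walls outside the regions $P_\epsilon(B)$. Then $D_2D_1f$ is proper on each of these regions and zero on the walls. ∎

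### 4.3 Remarks

**Remark 4.3.** Let $f$ be a holonomic hypergeometric term that is not a zero divisor. The equation $f=C\eta$ in the proof of Proposition 4.1 shows that $f$ has the term ratios of $CE$. This recovers the conjugate form of the implication from holonomic to proper, proved in [AP02, CK19], and extends it to $q$-variables. With $U$ a field of meromorphic functions, (2) is an identity between true functions, as asked for in [CK19].

**Remark 4.4.** For discrete variables, the condition that distinct bases have no common power is only a normalization. Suppose each $q$-variable $z_i$ has its own base $q_i$, not a root of unity. Choose nonzero integers $n_i$ such that any two of the $q_i^{n_i}$ are equal or multiplicatively independent. The substitutions $z_i=\rho_i+n_iw_i$, with $0\le\rho_i<|n_i|$, split $f$ into finitely many functions $f_\rho$ to which our theorems apply.

Let $\mathcal A^\sharp$ be the algebra for the new variables. For a constant $c$, the restriction of $\mathcal A_{cn}f$ to the class $\rho$ contains $\mathcal A_n^\sharp f_\rho$. The restriction of $\mathcal A_nf$ to any class lies in $\sum_\rho\mathcal A_{cn}^\sharp f_\rho$. So $f$ is holonomic if and only if every $f_\rho$ is.

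**Remark 4.5.** Roots of unity must be excluded. If $q^N=1$, every function of one discrete $q$-variable is killed by $x^N-1$, and so is both hypergeometric and holonomic. We have not treated coefficients that involve both $z_i$ and $q^{z_i}$ for the same $i$.
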